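# Semirelativistic Bound-State Counting: The Optimal Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the spinless Salpeter equation with a central potential, Daubechies' inequality limits the number of bound states to 14.108 times its semiclassical estimate. We replace this factor by $8/\sqrt3=4.618\ldots$ and prove that, for every nonzero constituent mass, no smaller factor is possible. For massless constituents we lower the best known factor from 5.703 to $\pi^2/\sqrt8=3.489\ldots$. A refined form of the bound also covers Coulomb-like singularities, for which the semiclassical estimate diverges. The Woods–Saxon and Hulthén potentials serve as examples.

## 1 Introduction: Bound states of the spinless Salpeter equation

Two particles of equal mass $m$, bound by a central potential, are described semirelativistically by the Hamiltonian

$$H=2\sqrt{\boldsymbol p^2+m^2}+V(r),\qquad r=|\boldsymbol x|.\tag{1}$$

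Since its eigenvalue problem can rarely be solved, Lucha and Schöberl [1] collected rigorous constraints that any proposed solution has to obey. The first of them limits the number $N$ of bound states below the threshold $2m$, counted with multiplicity. Here we find the best possible constant in that constraint for $m>0$, and a much improved one for $m=0$. Section 2 contains the statements and proofs. Sections 3 and 4 apply them to the two potentials examined in Ref. [1].

Discarding the repulsive part of $V$ cannot lower $N$. We therefore assume $V\le0$, with $V$ locally integrable on $r>0$.

## 2 Number of bound states: Rigorous limits

### 2.1 State of affairs: Known constants and new ones

The classically bound region of phase space has, in units of $(2\pi)^3$, the volume

$$N_{\rm cl}=\frac1{12\pi}\int_0^\infty dr\,r^2\,\big[\,|V|\,(|V|+4m)\big]^{3/2}.\tag{2}$$

Daubechies [2] proved $N\le C\,N_{\rm cl}$. The values used in Refs. [1,3] are $C=14.10759$ for $m>0$ and $C=6.074898$ for $m=0$.

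For $m=0$, the constant was lowered to $5.77058$ by Hundertmark, Kunstmann, Ried and Vugalter [4], and to $5.70334$ by Carvalho Corso and Ried [5]. The method of Ref. [4] also handles $m>0$. However, any constant for $m>0$ passes to the Schrödinger limit, where that method cannot go below $7.51651$ [5] and where the record for arbitrary potentials is still Lieb's $6.86924$ [6]. None of these results requires a central potential. Bounds in terms of other functionals of a central potential were given by Brau [7].

Write $N=\sum_{\ell\ge0}(2\ell+1)\,n_\ell$, where $n_\ell$ is the number of radial levels of angular momentum $\ell$.

**Theorem 1.** *Let $m>0$. For every central potential,*

$$N\le\frac8{\sqrt3}\,N_{\rm cl}.\tag{3}$$

*The constant is optimal: for each $m>0$ and each integer $n\ge1$, the infimum of $N_{\rm cl}$ over the central potentials with $N\ge n$ is $\sqrt3\,n/8$. More generally, for $0\le\theta<1$,*

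$$(1-\theta)\,n_0+\sum_{\ell\ge1}(2\ell+1)\,n_\ell\le\frac{2}{3\sqrt3\,\pi}\int_0^\infty\frac{dr}r\,\big[r^2|V|\,(|V|+4m)-\theta\big]_+^{3/2}.\tag{4}$$

**Theorem 2.** *Let $m=0$. For every central potential,*

$$N\le\frac{\pi^2}{\sqrt8}\,N_{\rm cl}.\tag{5}$$

*The optimal constant in this case is at least $3$.*

For Schrödinger operators, Glaser, Grosse and Martin [8] showed that the substitution $r=e^t$ turns the count over all partial waves into an eigenvalue sum for a single one-dimensional operator. The sharp bound on that sum was recently proved by Read and Schulz [9]. Together, these two results give the nonrelativistic limit of Eq. (3).

The reduction of Ref. [8] relies on the centrifugal term being additive, which fails under the square root in Eq. (1). Squaring the kinetic energy, as Martin and Roy [10] did for the Coulomb ground state, transfers the absence of bound states but does not by itself transfer their number. Our approach is to square the equation for the s waves only and to keep the remainder. We then show that this remainder is large enough to account for all states with $\ell\ge1$.

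### 2.2 Preliminaries: Partial waves and a one-dimensional inequality

All functions are taken real, and $\langle\cdot,\cdot\rangle$ denotes the scalar product of $L^2(0,\infty)$. Set

$$U=\frac{|V|}2,\qquad\lambda=\ell(\ell+1),\qquad A_\ell=\Big(-\frac{d^2}{dr^2}+\frac{\lambda}{r^2}+m^2\Big)^{1/2}.$$

Each $A_\ell$ has domain $H^1_0(0,\infty)$. Operator monotonicity of the square root gives $A_{\ell+1}\ge A_\ell$. By the min–max principle, $n_\ell$ is the largest dimension of a subspace of $C_c^\infty(0,\infty)$ on which $A_\ell-m-U$ is negative definite. We use this as the definition of $n_\ell$.

Take finitely many such subspaces, each of finite dimension. The forms remain negative on them if $U$ is truncated to a bounded function of compact support in $(0,\infty)$, and also if a small constant $\varepsilon$ is added. Our bounds increase with $U$. It therefore suffices to count the negative directions of

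$$h_\ell=A_\ell-B,\qquad B=m+U-\varepsilon,\tag{6}$$

for bounded $U$ of compact support, with $0<\varepsilon<m$ if $m>0$ and $\varepsilon=0$ if $m=0$. From now on $n_\ell$ and $N$ refer to $h_\ell$.

The theorem of Read and Schulz [9] states that functions $u_1,\dots,u_n\in H^1(\mathbb R)$ that are orthonormal in $L^2(\mathbb R)$ satisfy $\sum_j\int\dot u_j^2\,dt\ge\frac{\pi^2}4\int(\sum_ju_j^2)^3\,dt$. Maximizing pointwise over the density gives, for any real function $Y$,

$$\sum_{j=1}^n\int_{\mathbb R}dt\,\big(Y u_j^2-\dot u_j^2\big)\le\frac4{3\sqrt3\,\pi}\int_{\mathbb R}dt\;Y_+^{3/2}.\tag{7}$$

This is the only recent result we use. With the earlier one-dimensional constant of Ref. [5] instead, our proof would give Eq. (3) with the factor $5.79$.

### 2.3 Bookkeeping: Higher partial waves counted by s-wave data

The counting step is linear algebra. For a symmetric bilinear form $M$ we abbreviate $M[g]=M(g,g)$.

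**Lemma 1.** *Let $h_\ell$, $\ell\ge0$, be quadratic forms on a subspace of a real Hilbert space, with $h_\ell\ge h_0$. Suppose that there are vectors $g_1,\dots,g_n$ and numbers $e_j>0$ such that*

$$-h_0[f]\le\sum_{j=1}^ne_j\,\langle f,g_j\rangle^2.\tag{8}$$

*Let $M$ and $J$ be nonnegative forms on the span of the $g_j$. Suppose that, for each $\ell\ge1$, all $f$, and all $g$ in this span,*

$$\langle f,g\rangle^2\le\big(h_\ell[f]-h_0[f]\big)\big(\alpha_\ell M[g]+\beta_\ell J[g]\big),\tag{9}$$

*where $\alpha_\ell,\beta_\ell>0$ satisfy, with a constant $\gamma>0$,*

$$c_\ell\equiv\frac2{\beta_\ell}-\frac{\alpha_\ell^2}{\beta_\ell^2}\ge\gamma\,\ell(\ell+2).\tag{10}$$

*If each $h_\ell$ is negative definite on a subspace of dimension $n_\ell$, then*

$$\gamma\sum_{\ell\ge1}(2\ell+1)\,n_\ell\le\sum_{i,j}e_ie_j\,M(g_i,g_j)^2+2\sum_je_j\,J[g_j].\tag{11}$$

*Proof.* Introduce the $n\times n$ matrices

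$$\mathsf M_{ij}=\sqrt{e_ie_j}\,M(g_i,g_j),\qquad\mathsf J_{ij}=\sqrt{e_ie_j}\,J(g_i,g_j),\qquad\mathsf Z=\mathsf M^2+2\mathsf J\ge0.$$

The right-hand side of Eq. (11) is $\operatorname{tr}\mathsf Z$.

Fix $\ell\ge1$. For $f\ne0$ in the negative subspace of $h_\ell$, define $z\in\mathbb R^n$ by $z_j=\sqrt{e_j}\,\langle f,g_j\rangle$. Equation (8) gives

$$0\le h_\ell[f]-h_0[f]<|z|^2,$$

so the map $f\mapsto z$ is injective.

Normalize $|z|=1$ and put $g=\sum_jz_j\sqrt{e_j}\,g_j$, so that $\langle f,g\rangle=1$. With $\xi=z\cdot\mathsf Mz$, Eq. (9) yields $1\le\alpha_\ell\,\xi+\beta_\ell\,z\cdot\mathsf Jz$. Since $z\cdot\mathsf M^2z\ge\xi^2$,

$$z\cdot\mathsf Zz\ge\xi^2+\frac{2(1-\alpha_\ell\,\xi)}{\beta_\ell}\ge c_\ell.$$

Hence $\mathsf Z$ has at least $n_\ell$ eigenvalues that are not smaller than $\gamma\,\ell(\ell+2)$.

Because $\sum_{\ell=1}^L(2\ell+1)=L(L+2)$, each eigenvalue of $\mathsf Z$ is at least $\gamma\sum(2\ell+1)$, where the sum runs over the thresholds $\gamma\,\ell(\ell+2)$ that it reaches. Adding over all eigenvalues proves Eq. (11). ∎

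### 2.4 Centrifugal barrier: Lower bound on its relativistic cost

Let $m>0$. Denote by $\mathcal D$ the space of all $g\in L^2(0,\infty)$ with $r^2g\in H^1_0$, normed by $\|g\|+\|r^2g\|_{H^1}$. Cutting off and mollifying shows that $C_c^\infty(0,\infty)$ is dense in $\mathcal D$. The quadratic forms

$$M[g]=\langle g,r\,g\rangle,\qquad J[g]=\langle g,A_0\,r^2g\rangle\tag{12}$$

are continuous on $\mathcal D$.

**Lemma 2.** *The form $J$ is nonnegative on $\mathcal D$. For every $\ell\ge1$ there are $\alpha_\ell,\beta_\ell>0$ that satisfy Eq. (10) with $\gamma=\frac14$ and for which*

$$\langle f,g\rangle^2\le\langle f,(A_\ell-A_0)f\rangle\,\big(\alpha_\ell M[g]+\beta_\ell J[g]\big),\qquad f\in C_c^\infty(0,\infty),\quad g\in\mathcal D.\tag{13}$$

The positivity of $J$ is a massive version of Lieb's inequality $|\boldsymbol x|\,\boldsymbol p^2+\boldsymbol p^2|\boldsymbol x|\ge0$ [11,12], with position and momentum interchanged.

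*Proof.* By density we may assume $g\in C_c^\infty(0,\infty)$.

*Step 1: Positivity.* Let $\tilde g(p)$ be the unitary sine transform of $g$, and let $E=\sqrt{p^2+m^2}$. Then $A_0$ acts as multiplication by $E$, and $r^2$ as $-d^2/dp^2$. Therefore

$$J[g]=\int_0^\infty dp\,(E\tilde g)'\,\tilde g'=\int_0^\infty dp\,\Big(E\,\tilde g'^{\,2}-\frac{m^2}{2E^3}\,\tilde g^2\Big).\tag{14}$$

By $E\ge m$ and Hardy's inequality, the first term is at least $\int dp\,m\,\tilde g^2/(4p^2)$. This dominates the second term, because $E^3\ge p\,E^2\ge2mp^2$.

*Step 2: A variational bound.* On the quadrant $Q=\{r>0,\ y>0\}$ define

$$\mathcal E[F]=\iint_Q\big(F_r^2+F_y^2+m^2F^2\big).$$

For $F\in H^1(Q)$ vanishing at $r=0$ and equal to $f$ at $y=0$, Dirichlet's principle states that $\mathcal E[F]\ge\langle f,A_0f\rangle$. Equality holds for $F=e^{-yA_0}f$. For the choice $F=e^{-yA_\ell}f$, the spectral theorem gives

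$$\mathcal E[F]=\langle f,A_\ell f\rangle-\lambda\iint_QF^2/r^2.$$

Let $\Psi\in H^2(Q)$ vanish on both edges of $Q$ and satisfy $\Psi_y(r,0)=g(r)$. Put $S=(-\partial_r^2-\partial_y^2+m^2)\Psi$. Green's formula gives $\mathcal E(F,\Psi)=\iint_QFS-\langle f,g\rangle$. Dirichlet's principle, applied to $e^{-yA_\ell}f+\Psi$, then yields

$$2\langle f,g\rangle\le\langle f,(A_\ell-A_0)f\rangle+\iint_Q\Big(2FS-\frac{\lambda F^2}{r^2}\Big)+\mathcal E[\Psi].$$

The integrand is at most $r^2S^2/\lambda$. Replacing $f$ by its best multiple, we obtain

$$\langle f,g\rangle^2\le\langle f,(A_\ell-A_0)f\rangle\;\mathcal B,\qquad\mathcal B\equiv\frac1\lambda\iint_Qr^2S^2+\mathcal E[\Psi].\tag{15}$$

It remains to choose $\Psi$.

*Step 3: The cases $\ell=1,2,3$.* With the modified Bessel functions $K_\nu$, let $\phi(s)=sK_1(s)-e^{-s}$. This function satisfies

$$\phi(0)=0,\qquad\phi'(0)=1,\qquad\phi-\phi''=K_0.$$

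Define $\Psi$ through its sine transform, $\tilde\Psi(p,y)=\tilde g(p)\,\phi(yE)/E$. Then $\Psi$ is admissible in Step 2, and $\tilde S=E\,\tilde g\,K_0(yE)$. We need the standard integrals [13]

$$\int_0^\infty K_0^2\,ds=2\int_0^\infty sK_0K_1\,ds=\frac{\pi^2}4,\qquad\int_0^\infty s^2K_1^2\,ds=\frac{3\pi^2}{32},\qquad\int_0^\infty e^{-s}K_0\,ds=1.$$

With $s=yE$ we have $\partial_p\tilde S=(E\tilde g)'K_0(s)-E'\tilde g\,sK_1(s)$. Squaring, integrating over $y$, and using Eq. (14) gives

$$\iint_Qr^2S^2=\frac{\pi^2}4\,J[g]+\frac{3\pi^2}{32}\int_0^\infty dp\,\frac{E'^2}E\,\tilde g^2.$$

Likewise,

$$\mathcal E[\Psi]=\iint_Q\Psi S=\Big(\frac{\pi^2}8-1\Big)\int_0^\infty dp\,\frac{\tilde g^2}E.$$

Now $E'^2/E\le1/E\le1/p$. Kato's inequality $|\boldsymbol p|^{-1}\le\frac\pi2|\boldsymbol x|$ [14] gives $\int dp\,\tilde g^2/p\le\frac\pi2M[g]$. So Eq. (13) holds with

$$\alpha_\ell=\frac\pi2\Big(\frac{3\pi^2}{32\lambda}+\frac{\pi^2}8-1\Big),\qquad\beta_\ell=\frac{\pi^2}{4\lambda}.$$

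For these values,

$$c_\ell=\frac{8\lambda}{\pi^2}-\Big[\frac{3\pi}{16}+\Big(\frac\pi4-\frac2\pi\Big)\lambda\Big]^2\ge0.81\,\lambda-(0.6+0.15\,\lambda)^2.$$

For $\ell=1,2,3$ the last expression equals $0.81$, $2.61$, $3.96$. These exceed the required values $\ell(\ell+2)/4=0.75$, $2$, $3.75$.

*Step 4: The cases $\ell\ge4$.* Use polar coordinates $r=\rho\cos\varphi$, $y=\rho\sin\varphi$, and set

$$\sigma=\sqrt{\lambda/3},\qquad\chi(\varphi)=\Big(\frac{\cos\varphi}{1+\sin\varphi}\Big)^{\sigma},\qquad\Phi(\varphi)=\int_0^\varphi\chi,\qquad X=e^{-yA_0}(rg).$$

Choose $\Psi=\Phi X$. The function $X$ is smooth up to the boundary, and all its derivatives are square integrable. It vanishes on the edge $r=0$ and, near the corner, on the edge $y=0$. So $X=O(\rho^2)$ and $\nabla X=O(\rho)$ at the corner. Since $\sigma>1$, we also have $\Phi\in C^2[0,\pi/2]$. Hence $\Psi\in H^2(Q)$, and $\Psi_y(r,0)=X(r,0)/r=g$.

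The function $X$ solves $(-\partial_r^2-\partial_y^2+m^2)X=0$, and $\chi'=-\sigma\chi/\cos\varphi$. Consequently

$$rS=-\frac\chi\rho\,\big(2\cos\varphi\,X_\varphi-\sigma X\big),\qquad\mathcal E[\Psi]=\iint_Q\frac{\chi^2X^2}{\rho^2}.$$

Thus $\lambda\mathcal B$ is the integral, with respect to $d\varphi\,d\rho/\rho$, of

$$\chi^2\big[(2\cos\varphi\,X_\varphi-\sigma X)^2+3\sigma^2X^2\big]=4\chi^2\cos^2\!\varphi\,X_\varphi^2-2\sigma\sin\varphi\,\chi^2X^2-2\sigma\,\partial_\varphi\big(\cos\varphi\,\chi^2X^2\big).$$

The first term contributes at most $4\,\mathcal E[X]$, the second is nonpositive, and the third integrates to $2\sigma M[g]$. Therefore

$$\lambda\mathcal B\le4\,\langle rg,A_0\,rg\rangle+2\sigma M[g].\tag{16}$$

To compare the first term with $J$, use

$$A_0=\frac1{2\sqrt\pi}\int_0^\infty\frac{ds}{s^{3/2}}\,\big(1-e^{-sA_0^2}\big).$$

The kernel of $e^{-sA_0^2}$ is $e^{-sm^2}(4\pi s)^{-1/2}\big[e^{-(r-r')^2/4s}-e^{-(r+r')^2/4s}\big]\ge0$. It follows that

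$$\langle rg,A_0\,rg\rangle-J[g]=\frac12\iint dr\,dr'\,(r-r')^2\,\Lambda(r,r')\,g(r)\,g(r'),$$

where dropping the factor $e^{-sm^2}$ shows that

$$0\le\Lambda(r,r')\le\frac1\pi\Big[\frac1{(r-r')^2}-\frac1{(r+r')^2}\Big].$$

The difference is therefore at most

$$\frac2\pi\iint dr\,dr'\,\frac{|r\,g(r)|\,|r'g(r')|}{(r+r')^2}\le\frac2\pi\int dr\,r^2g(r)^2\int\frac{dr'}{(r+r')^2}=\frac2\pi\,M[g].$$

Inserting this in Eq. (16) proves Eq. (13) with $\alpha_\ell=(2\sigma+8/\pi)/\lambda$ and $\beta_\ell=4/\lambda$. For $\ell\ge4$ we have $\sigma+4/\pi\le(\ell+\frac12)/\sqrt3+4/\pi\le\ell$, and so

$$c_\ell=\frac\lambda2-\frac14\Big(\sigma+\frac4\pi\Big)^2\ge\frac\lambda2-\frac{\ell^2}4=\frac{\ell(\ell+2)}4.\qquad∎$$

### 2.5 Squaring the equation: Proof of the massive bound

*A weighted eigenvalue problem.* Regard $h_0$ as a form in the Hilbert space $L^2(dr/r^2)$, with domain $\mathcal Q=D(A_0^{1/2})\cap L^2(dr/r^2)$. The part $A_0-m+\varepsilon$ lies between $(\varepsilon/m)A_0$ and $A_0$, so it is closed and positive. By Rellich's theorem, $U$ is a form-compact perturbation of it.

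The negative spectrum thus consists of eigenvalues $-e_j$. The number of negative directions of a form does not depend on the scalar product, so there are $n=n_0$ of them. This number is finite, since the essential spectrum of $A_0-B$ in $L^2(dr)$ starts at $\varepsilon$. The eigenfunctions $\psi_j\in\mathcal Q$ satisfy, in the weak sense,

$$A_0\psi_j+e_j\,g_j=B\psi_j,\qquad g_j\equiv\frac{\psi_j}{r^2},\qquad\Big\langle\frac{\psi_i}r,\frac{\psi_j}r\Big\rangle=\delta_{ij}.\tag{17}$$

The spectral theorem gives Eq. (8).

*Regularity.* We claim that $g_j\in\mathcal D$. For $\delta>0$ put

$$\psi^\delta=\Big(A_0+\frac{e_j}{r^2+\delta}\Big)^{-1}B\psi_j\in H^1_0,\qquad g^\delta=\frac{\psi^\delta}{r^2+\delta}\in\mathcal D\cap H_0^1.$$

By Lemma 2, $\langle g^\delta,A_0\psi^\delta\rangle=J[g^\delta]+\delta\,\langle g^\delta,A_0g^\delta\rangle\ge0$. Hence

$$\|A_0\psi^\delta\|^2+e_j^2\,\|g^\delta\|^2\le\|B\psi_j\|^2.$$

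A weak limit as $\delta\to0$ is a function $\psi\in H^1_0$ with $\psi/r^2\in L^2$ and $(A_0+e_j/r^2)\psi=B\psi_j$. The form $A_0+e_j/r^2$ is strictly positive on $\mathcal Q$, so $\psi=\psi_j$. This proves the claim.

*The remainder.* We may now take norms in Eq. (17):

$$\|B\psi_j\|^2-\|A_0\psi_j\|^2=e_j^2\,\|g_j\|^2+2e_j\,J[g_j].\tag{18}$$

We have $M(g_i,g_j)=\langle g_i,\psi_j/r\rangle$, and the functions $\psi_j/r$ are orthonormal. The estimate $2e_ie_j\le e_i^2+e_j^2$ and Bessel's inequality therefore give

$$\sum_{i,j}e_ie_j\,M(g_i,g_j)^2\le\sum_ie_i^2\,\|g_i\|^2.$$

Summing Eq. (18) over $j$ and applying Lemmas 1 and 2, we find

$$\sum_{j=1}^{n_0}\big(\|B\psi_j\|^2-\|A_0\psi_j\|^2\big)\ge\frac14\sum_{\ell\ge1}(2\ell+1)\,n_\ell.\tag{19}$$

*Reduction to one dimension.* The left-hand side of Eq. (19) is local, because $\|A_0\psi\|^2=\|\psi'\|^2+m^2\|\psi\|^2$. Moreover, $B^2-m^2\le U(U+2m)$. Set

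$$r=e^t,\qquad u_j(t)=r^{-1/2}\,\psi_j(r),\qquad W=r^2\,U(U+2m)=\tfrac14\,r^2|V|\,(|V|+4m).$$

The $u_j$ are orthonormal in $L^2(\mathbb R)$, and $\|\psi_j'\|^2=\int\dot u_j^2\,dt+\frac14$. Equation (19) then implies

$$\sum_{j=1}^{n_0}\int_{\mathbb R}dt\,\Big[\Big(W-\frac\theta4\Big)u_j^2-\dot u_j^2\Big]\ge\frac14\Big[(1-\theta)\,n_0+\sum_{\ell\ge1}(2\ell+1)\,n_\ell\Big].$$

Applying Eq. (7) with $Y=W-\theta/4$ proves Eq. (4). Its case $\theta=0$ is Eq. (3).

### 2.6 Optimality: Potentials that saturate the bound

The function $f_*=r/\sqrt{1+r^2}$ solves $-f_*''=3f_*/(1+r^2)^2$. Fix $\eta>1$. Cutting off $f_*$ near $0$ and $\infty$ gives some $f\in C_c^\infty(0,\infty)$ with

$$\int_0^\infty dr\,\Big[f'^2-\frac{3\eta\,f^2}{(1+r^2)^2}\Big]<0.$$

Choose scales $\mu_1,\dots,\mu_n$ for which the functions $f(\mu_jr)$ have disjoint supports. On the $j$-th support let

$$V(r)=-\frac{3\eta\,\mu_j^2}{m\,(1+\mu_j^2r^2)^2},$$

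and let $V=0$ elsewhere. The Schrödinger form $\boldsymbol p^2/m+V$ is negative definite on the span of these $n$ s waves. Since $H-2m\le\boldsymbol p^2/m+V$, we have $N\ge n$.

On the other hand, $\int_0^\infty dr\,r^2(1+r^2)^{-3}=\pi/16$ gives

$$N_{\rm cl}\le\frac{\sqrt3}8\,n\,\eta^{3/2}\Big(1+\frac{3\eta\,\max_j\mu_j^2}{4m^2}\Big)^{3/2}.$$

Let all $\mu_j$ tend to zero at fixed ratios, and then let $\eta\to1$. Together with Eq. (3), this completes the proof of Theorem 1. ∎

### 2.7 Massless constituents: A smaller constant

For $m=0$ the Mellin transformation diagonalizes the kinetic forms [14,15]. With $u(t)=f(e^t)$ and $k=-i\,d/dt$, the form $h_\ell[f]$ becomes that of $\tau_\ell(k)-w(t)$ in $L^2(\mathbb R)$, where

$$w=r\,U,\qquad\tau_\ell(k)=2\,\bigg|\frac{\Gamma\big(\frac{\ell+2+ik}2\big)}{\Gamma\big(\frac{\ell+1+ik}2\big)}\bigg|^2,\qquad N_{\rm cl}=\frac2{3\pi}\int_{\mathbb R}w^3\,dt.$$

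Put $x=\pi k/2$ and $\tau_*=2/\pi$, so that $\tau_*^2<0.41$. Then

$$\tau_0=k\coth x\ge\tau_*,\qquad\tau_{\ell-1}\,\tau_\ell=k^2+\ell^2,\qquad\tau_\ell\ge\tau_{\ell-1}.$$

We have $\tau_0^2=k^2+q^2$ with $q=k/\sinh x\le\tau_*$. The partial-fraction expansion of $\sinh^{-2}x$ shows that $\sinh^{-2}x\ge x^{-2}-\frac13$. Hence

$$\tau_*^2+\tfrac23\,k^2\le\tau_0^2\le\tau_*^2+k^2.\tag{20}$$

We next show that $(\tau_\ell-\tau_0)^{-1}\le\alpha_\ell+\beta_\ell\,\tau_0$, with constants that obey Eq. (10) for $\gamma=\tau_*^2$.

- For $\ell=1$, we have $(\tau_1-\tau_0)^{-1}=\tau_0+\tau_0\,q^2/(1-q^2)$. Comparing Taylor coefficients gives $x^3\cosh x\le\sinh^3x$ for $x\ge0$, that is, $\tau_0\,q^2\le\tau_*^3$. Since $\tau_*^3/(1-\tau_*^2)<\frac12$, we may take $\alpha_1=\frac12$ and $\beta_1=1$. Then $c_1=\frac74>3\tau_*^2$.

- For $\ell=2$, we have $(\tau_2-\tau_0)^{-1}=(k^2+1)/(3\tau_0)\le\pi/6+\tau_0/3$. Then $c_2=6-\pi^2/4>3.5>8\tau_*^2$.

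- For $\ell\ge3$, we have $\tau_\ell^2\ge k^2+\ell^2\ge\tau_0^2+\omega^2$ with $\omega^2=\ell^2-\tau_*^2$. Hence $(\tau_\ell-\tau_0)^{-1}\le1/\omega+2\tau_0/\omega^2$, and $c_\ell=\frac34\omega^2$. This is at least $\tau_*^2\,\ell(\ell+2)$, because $\ell(\ell+2)+\frac34\le\frac74\ell^2$ and $\tau_*^2<\frac37$.

By the Cauchy–Schwarz inequality, Eq. (9) now holds in $L^2(\mathbb R)$ with $M[g]=\|g\|^2$ and $J[g]=\langle g,\tau_0\,g\rangle$.

Let $u_1,\dots,u_{n_0}\in H^1(\mathbb R)$ be orthonormal eigenfunctions of $\tau_0-w$ belonging to its negative eigenvalues $-e_j$. Squaring $wu_j=(\tau_0+e_j)u_j$ and applying Lemma 1 with $g_j=u_j$ gives

$$\sum_j\big(\|wu_j\|^2-\|\tau_0u_j\|^2\big)=\sum_j\big(e_j^2+2e_j\,J[u_j]\big)\ge\tau_*^2\,(N-n_0).$$

Equations (20) and (7) then yield

$$\tau_*^2\,N\le\sum_j\int_{\mathbb R}dt\,\Big(w^2u_j^2-\frac23\,\dot u_j^2\Big)\le\sqrt{\frac32}\;\frac4{3\sqrt3\,\pi}\int_{\mathbb R}w^3\,dt,$$

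which is Eq. (5).

Finally, Fourier transformation shows that $\tau_0(k)\operatorname{sech}t=\operatorname{sech}^2t$. So $w=\eta\operatorname{sech}t$ binds for every $\eta>1$, while $N_{\rm cl}=\eta^3/3$. No constant below $3$ is therefore possible, and Theorem 2 is proved. ∎

## 3 Application to a bounded potential: Woods–Saxon well

Consider

$$V(r)=-\frac{V_0}{1+\exp[(r-R)/a]},$$

with the parameters of Refs. [1,3]: $m=940.271$ MeV, $V_0=67.70352$ MeV, $R=7.6136$ fm and $a=0.65$ fm.

- The limit $N\le850$, obtained there with $C=14.10759$, corresponds to $N_{\rm cl}<60.33$.
- With the same phase-space integral, Eq. (3) gives $N\le278$.

## 4 Application to a Coulomb-like singularity: Hulthén potential

For

$$V(r)=-\frac v{e^{br}-1},\qquad\kappa\equiv\frac vb=\sup_r\,r\,|V(r)|,$$

the integral (2) diverges at the origin, so no bound of the form $N\le C\,N_{\rm cl}$ carries any information. Equation (4) does.

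- For any central potential with $r|V|\le\kappa<1$, the choice $\theta=\kappa^2$ gives
$$(1-\kappa^2)\,N\le\frac{16\,m^{3/2}}{3\sqrt3\,\pi}\int_0^\infty dr\,r^2\,|V|^{3/2}.\tag{21}$$
This is the optimal Schrödinger bound, corrected only by the factor $1-\kappa^2$.

- For the Hulthén potential the integral is known in closed form. Differentiate $\int_0^\infty dx\,e^{-sx}(e^x-1)^{z-1}=\Gamma(z)\,\Gamma(s+1-z)/\Gamma(s+1)$ twice at $s=0$ and continue to $z=-\frac12$. This gives
$$\int_0^\infty\frac{x^2\,dx}{(e^x-1)^{3/2}}=\pi\Big(8\ln2-4\ln^22-\frac{\pi^2}3\Big),$$
and hence, for $v<b$,
$$N\le\frac{1.027}{1-v^2/b^2}\,\Big(\frac{mv}{b^2}\Big)^{3/2}.\tag{22}$$

- In particular, there is no bound state if $mv/b^2<0.982\,(1-\kappa^2)^{2/3}$. The exact Schrödinger levels quoted in Ref. [1] guarantee one as soon as $mv/b^2>1$. For small $\kappa$, the binding threshold is thus located to within about two per cent.

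- For the values $m=1$, $b=0.15$ and $v=0.11$ used in Ref. [1], Eq. (22) gives $N\le24$. The limit of 36 states derived in Ref. [16] is larger, and it applies only to the Schrödinger problem.

## 5 Summary and outlook

For central potentials and any nonzero mass, the best constant in Daubechies' bound is exactly $8/\sqrt3$. It is approached in the nonrelativistic regime, for every prescribed number of bound states. The same proof gives finite limits for Coulomb-like singularities of strength $\kappa<1$.

Two questions remain open. For $m=0$ we have only confined the optimal constant to the interval $[3,\pi^2/\sqrt8\,]$. For noncentral potentials our argument does not apply, since it rests on the partial-wave decomposition.

## References

[1] W. Lucha and F. F. Schöberl, *Semirelativistic Bound-State Equations: Trivial Considerations*, arXiv:1407.4624.

[2] I. Daubechies, Commun. Math. Phys. **90**, 511 (1983).

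[3] W. Lucha and F. F. Schöberl, Int. J. Mod. Phys. A **29**, 1450057 (2014), arXiv:1401.5970.

[4] D. Hundertmark, P. Kunstmann, T. Ried and S. Vugalter, Invent. Math. **231**, 111 (2023), arXiv:1809.05069.

[5] T. Carvalho Corso and T. Ried, *On a variational problem related to the Cwikel–Lieb–Rozenblum and Lieb–Thirring inequalities*, arXiv:2403.04347.

[6] E. H. Lieb, Bull. Amer. Math. Soc. **82**, 751 (1976).

[7] F. Brau, *Upper limit on the number of bound states of the spinless Salpeter equation*, arXiv:math-ph/0401022.

[8] V. Glaser, H. Grosse and A. Martin, Commun. Math. Phys. **59**, 197 (1978).

[9] L. Read and M. R. Schulz, *The sharp one-dimensional Lieb–Thirring inequality for the sum of eigenvalues*, arXiv:2609.10478, Theorem 1 and its kinetic form in Sect. 1.

[10] A. Martin and S. M. Roy, Phys. Lett. B **233**, 407 (1989).

[11] E. H. Lieb, Phys. Rev. A **29**, 3018 (1984).

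[12] L. Chen and H. Siedentop, *Positivity of $|p|^a|q|^b+|q|^b|p|^a$*, arXiv:1301.1524.

[13] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products* (Academic Press), Sects. 6.576 and 6.611.

[14] I. W. Herbst, Commun. Math. Phys. **53**, 285 (1977).

[15] A. Le Yaouanc, L. Oliver and J.-C. Raynal, J. Math. Phys. **38**, 3997 (1997); D. Yafaev, J. Funct. Anal. **168**, 121 (1999).

[16] W. Lucha and F. F. Schöberl, *The Spinless Relativistic Hulthén Problem*, arXiv:1408.4957.
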